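\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\gep}{g_{\ep}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\neck}{\mathcal{N}_{\ep}}
\newcommand{\rate}{\ep^{\frac{n-2}{2}}}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}


\begin{document}

\title[Gluing CMC initial data along submanifolds]
{A short proof of the gluing of CMC vacuum initial data along submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Delay and Mazzieri on the connected sum, along a submanifold of codimension at least three, of compact, asymptotically Euclidean or asymptotically hyperbolic CMC vacuum initial data. The momentum constraint is controlled by Korn's inequality on a cube. The Lichnerowicz equation is solved between two barriers, both obtained from one linear equation. The proof also shows that the assumption on conformal Killing fields can be dropped.
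\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vacuum initial data set for the Einstein equations is a Riemannian manifold $(M,g)$ of dimension $m\geq 3$, together with a symmetric $2$-tensor $\Pi$ such that
\begin{equation}\label{ECE}
\dv_g\Pi-d(\tr_g\Pi)=0\,,\qquad R_g-|\Pi|_g^2+(\tr_g\Pi)^2=0\,.
\end{equation}
See \cite{BI} for a survey. We consider data of constant mean curvature (CMC) $\tau=\tr_g\Pi$, and we put
$$
a=\frac{4(m-1)}{m-2}\,,\qquad N=\frac{2m}{m-2}\,,\qquad \kappa=\frac{m-1}{m}\,\tau^2 .
$$
In terms of the trace free part $\mu$ of $\Pi$, the system \eqref{ECE} says that $\mu$ is a TT-tensor (symmetric, trace free and divergence free) and that $R_g+\kappa=|\mu|^2$.

The conformal method produces such data from any metric $g$ and any $g$-TT-tensor $\mu$. If $u>0$ solves the Lichnerowicz equation
\begin{equation}\label{Lic}
-a\Delta_g u+R_g\,u+\kappa\,u^{N-1}-|\mu|_g^2\,u^{-N-1}=0\,,
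\end{equation}
where $\Delta=\dv\nabla$, then
\begin{equation}\label{recompose}
\tilde g=u^{N-2}g\,,\qquad \tilde\mu=u^{-2}\mu\,,\qquad \tilde\Pi=\tilde\mu+\frac{\tau}{m}\,\tilde g
\end{equation}
defines a $\tau$-CMC solution of \eqref{ECE}.

\subsection{Conformal gluing}

Isenberg, Mazzeo and Pollack \cite{IMP} used this method to form connected sums of CMC data at points; higher dimensions are treated in \cite{IMaP}. Mazzieri \cite{M2} replaced the points by a submanifold $K$ of codimension $n\geq3$ in compact summands. Delay and Mazzieri \cite{DM} then allowed asymptotically Euclidean (AE) and asymptotically hyperbolic (AH) summands.

The proof in \cite{DM} inverts the vector Laplacian and the linearized Lichnerowicz operator in H\"older spaces weighted along the neck, uniformly in the neck size $\ep$, and ends with a contraction argument. Both uniform bounds are obtained by contradiction. The first one needs a blow-up analysis, a Liouville theorem on the product of $\R^{m-n}$ with a Schwarzschild space, and the \emph{nondegeneracy} of the compact summands, that is, the absence of conformal Killing fields.

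Our starting point is that the theorem asks for no estimate on the neck. We therefore proceed as follows.

First, we join the summands by an explicit neck, whose curvature is read off from a warped product by scaling.

Second, we cut off the TT-tensors near $K$ and restore the momentum constraint by York's splitting \cite{Y}. We estimate only the $L^2$ norm of the correction. This takes place in the original tubes around $K$, and the geometry of the neck plays no role.

Third, the resulting error $q$ in the energy constraint is small in a weighted $L^1$ norm. We solve one linear equation $Pv=|q|$ and check that $e^{-v}$ and $1+v$ are a subsolution and a supersolution of \eqref{Lic}. Green's formula shows that $v$ is small away from $K$.

This gives the following result.

\begin{teor}[Conformal gluing]\label{main}
Let $(M_i,g_i,\Pi_i)$, $i=1,2$, be smooth connected $m$-dimensional solutions of \eqref{ECE} with the same constant mean curvature $\tau$, each of them compact, AE or AH. When $M_i$ is compact, assume that $\Pi_i\not\equiv0$. Let $(K,g_K)$ be a compact manifold, isometrically embedded in both with codimension $n\geq 3$ and with isomorphic normal bundles. Then there is $\ep_0>0$ such that the following holds.
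\begin{enumerate}
\item For $0<\ep<\ep_0$, the generalized connected sum $M_\ep=M_1\,\sharp_{K,\ep}\,M_2$ carries a smooth $\tau$-CMC solution $(\tilde g_\ep,\tilde\Pi_\ep)$ of \eqref{ECE}.
\item For every compact $Q\subset M_i\setminus K$ and every $j\in\mathbb N$, the metrics and the trace free parts satisfy, as $\ep\to0$,
$$
\nor{\tilde g_\ep-g_i}{C^j(Q)}+\nor{\tilde\mu_\ep-\mu_i}{C^j(Q)}=O\big(\rate\big).
$$
\item On an AE end, $\tilde g_\ep-g_i=O(|x|^{-\delta})$ and $\tilde\mu_\ep-\mu_i=O(|x|^{-\delta-1})$ for all $\delta<m-2$. On an AH end, both differences are $O(y^\delta)$ for all $\delta<m$. The corresponding bounds hold for all derivatives.
\end{enumerate}
\end{teor}

The conventions at infinity are recalled in Section \ref{s:exist}. Items (1) and (2) contain \cite[Theorem 1]{DM}, and nondegeneracy is no longer assumed.

We quote only classical facts about a fixed metric: standard elliptic theory, Korn's inequality, unique continuation for conformal Killing fields, and the isomorphism theorems on AE and AH manifolds, which \cite{DM} also quotes. Every estimate involving $\ep$ is proved here.

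Several ingredients have earlier sources. Warped necks and conformal factors singular along $K$ go back to Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}. Barriers for the Laplacian on the neck appear in \cite{M1,DM}. Sub- and supersolutions are the usual tool for \eqref{Lic}, see \cite{Is}, and estimating by duality when the data are in $L^1$ is Stampacchia's method \cite{St}. Local conformal Killing fields occur as the obstruction to cutting off TT-tensors in \cite{De}.

\subsection{Localized gluing}

The second theorem of \cite{DM} follows from the first one and from the deformation theory of \cite{CS,CD}. Write $r$ for the distance to $K$ in $M_i$, and set $K^i_\rho=\{r<\rho\}$ and $\Gamma^i(\rho,\rho')=\{\rho<r<\rho'\}$. A KID is an element of the kernel of the formal adjoint of the linearized constraint operator.

\begin{teor}[Localized gluing]\label{loc}
In the setting of Theorem \ref{main}, suppose that for some $\ep_1>0$ the domains $\Gamma^i(\ep_1,2\ep_1)$, $i=1,2$, are smooth and carry no nontrivial KID. Then, for small $\ep$, there is a smooth solution of \eqref{ECE} on $M_\ep$ which equals $(g_i,\Pi_i)$ on $M_i\setminus K^i_{2\ep_1}$ and equals $(\tilde g_\ep,\tilde\Pi_\ep)$ in the region lying between the two domains.
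\end{teor}

Throughout, $\ep$ is small, the positive constants $c$ and $C$ do not depend on $\ep$, and $C_\ep$ may depend on it.

\section{The geometric construction}\label{s:geom}

Since $a>4$ and $n\geq3$, we have $2(n-1)/a<(n-1)/2\leq n-2$. We fix $\beta$ with
\begin{equation}\label{beta}
\frac{2(n-1)}{a}<\beta<n-2 .
\end{equation}
Choose $r_0>0$ smaller than the normal injectivity radius of $K$ in both summands. Because $\Delta r=(n-1)/r+O(1)$, we may also assume that
\begin{equation}\label{superh}
\Delta r^{-\beta}=\beta\, r^{-\beta-2}\,(\beta+1-r\Delta r)\leq0\qquad\text{for }0<r\leq r_0 .
\end{equation}

By polar decomposition, the isomorphism of the normal bundles can be taken isometric. Let $S$ be the common unit sphere bundle. The exponential map identifies $K^i_{r_0}\setminus K$ with $(0,r_0)\times S$, and there
$$
g_i=dr^2+h_i(r)\,,
$$
where $h_i(r)$ is a family of metrics on $S$. Let $M$ be the union of $M_1\setminus K$, $M_2\setminus K$ and $(-r_0,r_0)\times S$, the coordinate $t\in(-r_0,r_0)$ being identified with $-r$ in $M_1$ and with $r$ in $M_2$. The manifold $M_\ep$ is obtained by removing the tubes $K^i_\ep$ and identifying the boundaries. It is diffeomorphic to $M$ by a map which is the identity outside the tubes $K^i_{2\ep}$. We may therefore work on the fixed manifold $M$.

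Let $F$ be the convolution of $|s|$ with a smooth even probability density which is supported in $[-1,1]$ and positive at $0$. Then $F$ is smooth, positive and convex, $|F'|\leq1$, and $F(s)=|s|$ for $|s|\geq1$. Moreover $F'$ and $F''$ have no common zero. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. Writing $s=t/\ep$, we define on $(-r_0,r_0)\times S$
\begin{equation}\label{gep}
\gep=dt^2+\chi(s)\,h_1\big(\ep F(s)\big)+\big(1-\chi(s)\big)\,h_2\big(\ep F(s)\big)\,,\qquad w=F(s)^{-\beta}.
\end{equation}
Outside the \emph{neck} $\neck=\{|t|\leq\ep\}$ we have $\gep=g_i$ and $w=(\ep/r)^\beta$. In particular $\gep$ extends to $M$. From now on, norms and operators on $M$ refer to $\gep$. We set
$$
V=R_{\gep}+\kappa\,,\qquad V_\pm=\max(\pm V,0)\,.
$$
Off the neck $V=|\mu_i|^2$, so $V_-$ is supported in $\neck$.

\begin{lemma}\label{l:neck}
The neck has volume $O(\ep^n)$, and on it
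$$
|V|\leq C\ep^{-2}\,,\qquad -a\Delta w-V_-\,w\geq c\,\ep^{-2}.
$$
\end{lemma}

\begin{proof}
Given a point of $K$, take coordinates $z$ on $K$ which are centered and orthonormal at that point, and take a local orthonormal frame of the normal bundle. In the resulting Fermi coordinates $(z,x)$, both $g_1$ and $g_2$ are Euclidean at the origin. So, in the variables $(z/\ep,x/\ep)$, both metrics $\ep^{-2}g_i$ converge smoothly on compact sets to the Euclidean metric. As $F$ is bounded below, it follows that in the variables $z'=z/\ep$, $s$ and $\theta=x/|x|$,
\begin{equation}\label{model}
\ep^{-2}\gep\;\longrightarrow\;|dz'|^2+ds^2+F(s)^2g_{S^{n-1}}
\end{equation}
smoothly on $\{|z'|\leq1,\ |s|\leq1\}$. The convergence is uniform with respect to the point of $K$. This gives the volume bound, and the formulas for a warped product give, uniformly on $\neck$,
\begin{align*}
\ep^2R_{\gep}&=-2(n-1)\frac{F''}{F}+(n-1)(n-2)\frac{1-F'^2}{F^2}+o(1)\,,\\
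-\ep^2\Delta w&=\beta w\Big[\frac{F''}{F}+(n-2-\beta)\frac{F'^2}{F^2}\Big]+o(1)\,.
\end{align*}
Hence $|V|\leq C\ep^{-2}$ and $\ep^2V_-\leq2(n-1)F''/F+o(1)$. Therefore
$$
\ep^2(-a\Delta w-V_-w)\geq w\Big[\big(a\beta-2(n-1)\big)\frac{F''}{F}+a\beta(n-2-\beta)\frac{F'^2}{F^2}\Big]-o(1)\,.
$$
Both coefficients are positive by \eqref{beta}. So the bracket is a fixed positive continuous function on $[-1,1]$.
\end{proof}

It remains to define an approximate TT-tensor. Let $\varphi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We put
$$
\varphi_\ep=\varphi\Big(\frac{r}{n\ep}\Big)\,,\qquad \bar\mu_\ep=\varphi_\ep\,\mu_i\quad\text{on }M_i\setminus K\,,
$$
and we extend $\bar\mu_\ep$ by zero across $\{t=0\}$. This tensor vanishes on the neck, so it is $\gep$-trace free. Its divergence is $\mu_i(\nabla\varphi_\ep,\cdot)$, which is supported in the annuli $\{n\ep\leq r\leq 2n\ep\}$.

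\section{The momentum constraint: existence of solutions}\label{s:exist}

Let $DX=\frac12\mathcal L_Xg-\frac1m(\dv X)\,g$ be the conformal Killing operator, and let $L=\dv\circ D$ be the vector Laplacian. We identify vectors and covectors. The tensor $\bar\mu_\ep+DX$ is TT exactly when
\begin{equation}\label{mom}
LX=-\dv\bar\mu_\ep\qquad\text{on }(M,\gep)\,.
\end{equation}
In this section $\ep$ is fixed. If $M$ is compact, then $\ker L=\ker D$, and this space is orthogonal to $\dv\bar\mu_\ep$ by integration by parts. So \eqref{mom} has a smooth solution. For the other cases we recall the setting of \cite{IMP,DM}.

\subsection{Asymptotically Euclidean and hyperbolic manifolds}

A manifold is AE if, outside a compact set, it consists of finitely many exteriors of balls of $\R^m$, on which $\partial^j(g-g_{\R^m})=O(|x|^{-\nu-j})$ for some $\nu>0$ and all $j$. For AE data, $\tau=0$.

A manifold is AH if it is the interior of a compact manifold with boundary and $g=y^{-2}\bar g$. Here $\bar g$ is a metric up to the boundary, and $y$ is a defining function with $|dy|_{\bar g}=1$ on the boundary. For AH data, $\tau=m$.

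Since the summands share the same $\tau$, the manifold $(M,\gep)$ is again compact, AE or AH. To treat all cases together, we use two smooth positive functions $\ell$ and $\omega=\omega_\delta$ on each summand. They equal $1$ on compact summands and on the tubes $K^i_{r_0}$, so they are also defined on $M$. Near infinity,
$$
\ell=|x|\,,\quad\omega=|x|^{-\delta}\quad\text{(AE)}\,,\qquad\qquad\ell=1\,,\quad\omega=y^\delta\quad\text{(AH)}\,.
$$
For a positive function $\phi$, let $C^\infty_\phi$ be the space of smooth tensors with $|\nabla^jT|_g\leq C_j\,\phi\,\ell^{-j}$ for all $j$. The decay conditions on the data imply that $\mu_i\in C^\infty_{1/\ell}$, and we use nothing more about $\mu_i$ at infinity.

\subsection{The isomorphism theorem}

The next statement is classical. For the AE case see \cite{CO}, \cite[Proposition 13]{IMP} and \cite[Section 2.1]{Di}. For the AH case see \cite{AC}, \cite[Proposition 16]{IMP} and \cite[Theorem C, Propositions F and G]{Lee}.

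\begin{prop}\label{iso}
On a connected AE manifold with $0<\delta<m-2$, or a connected AH manifold with $0<\delta<m-1$, the operators $\Delta$ and $L$ are bijections from $C^\infty_{\omega}$ to $C^\infty_{\omega/\ell^2}$. In the AH case, the statement for $L$ holds for $0<\delta<m$.
\end{prop}

Thus in the noncompact cases \eqref{mom} has a solution $X$ which lies in $C^\infty_\omega$ for all these $\delta$. Until the last step of the proof we fix
$$
\tfrac{m-2}{2}<\delta<m-2\quad\text{(AE)}\,,\qquad\qquad\tfrac{m-1}{2}<\delta<m-1\quad\text{(AH)}\,.
$$
With this choice,
\begin{equation}\label{L2}
\omega/\ell\in L^2 .
\end{equation}
In all cases we set
$$
\sigma_\ep=DX\in C^\infty_{\omega/\ell}\,,\qquad\mu_\ep=\bar\mu_\ep+\sigma_\ep\,,
$$
so that $\mu_\ep$ is a TT-tensor on $(M,\gep)$.

\section{The momentum constraint: uniform a priori bound}\label{s:unif}

Let $\Omega$ be a relatively compact open set with Lipschitz boundary in a Riemannian manifold of dimension at least $3$. The trace free Korn inequality \cite[Theorem 1.1 and Corollary 1.2]{Da} states that
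\begin{equation}\label{K1}
\nor{Y}{H^1(\Omega)}\leq C\big(\nor{DY}{L^2(\Omega)}+\nor{Y}{L^2(\Omega)}\big)\,,\qquad Y\in H^1(\Omega)\,.
\end{equation}
By Rellich's theorem, the kernel $\mathcal K(\Omega)$ of $D$ in $H^1(\Omega)$ is then finite dimensional, and
\begin{equation}\label{K2}
\min_{Z\in\mathcal K(\Omega)}\nor{Y-Z}{H^1(\Omega)}\leq C\,\nor{DY}{L^2(\Omega)}\,.
\end{equation}
The elements of $\mathcal K(\Omega)$ are conformal Killing fields. They are smooth in $\Omega$, and on each component they are determined by their $2$-jet at one point (see e.g.\ \cite{Ko}).

The next two lemmas concern a single summand $(M_i,g_i)$. We abbreviate $\Gamma_\rho=\Gamma^i(\rho,r_0)$.

\begin{lemma}\label{l:cubes}
For every sufficiently small $\rho>0$, all small $\ep$ and all $Y\in H^1(\Gamma_\ep)$,
$$
\nor{Y}{L^2(\{n\ep<r<2n\ep\})}\leq C\big(\nor{DY}{L^2(\Gamma_\ep)}+\nor{Y}{L^2(\Gamma_\rho)}\big)\,.
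$$
\end{lemma}

\begin{proof}
Cover $K$ by finitely many cubes $\{|z^j|<\lambda,\ |x^\gamma|<\lambda\}$ in Fermi coordinates, whose doubles are relatively compact in their charts and in $K^i_{r_0}$. For each cube, each index $\alpha\in\{1,\dots,n\}$ and each sign, consider the box
$$
B_\ep=\{\,|z^j|<\lambda\,,\quad|x^\gamma|<\lambda\ \text{ for }\gamma\neq\alpha\,,\quad\ep<\pm x^\alpha<\lambda+\ep\,\}\,.
$$
Since $r=|x|$, these boxes lie in $\Gamma_\ep$. They cover $\{n\ep<r<2n\ep\}$, because $|x|>n\ep$ forces $|x^\alpha|>\ep$ for some $\alpha$.

The box $B_\ep$ is a translate of $B_0$. The translation changes the coefficients of $D$ by $O(\ep)$, so \eqref{K1} holds on $B_\ep$ with a constant independent of $\ep$. By the H\"older and Sobolev inequalities, the $L^2$ norm of $Y$ on the slab $B_\ep\cap\{|x^\alpha|\leq\rho\}$ is at most $C\rho^{1/m}\nor{Y}{H^1(B_\ep)}$. For small $\rho$, this term is absorbed by the left side of \eqref{K1}. The rest of $B_\ep$ lies in $\Gamma_\rho$. Hence
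$$
\nor{Y}{H^1(B_\ep)}\leq C\big(\nor{DY}{L^2(\Gamma_\ep)}+\nor{Y}{L^2(\Gamma_\rho)}\big)\,,
$$
and we sum over the boxes.
\end{proof}

\begin{lemma}\label{l:flux}
Let $I^i_\ep(Y)=\int_{M_i}\mu_i(\nabla\varphi_\ep,Y)$. For all $Y\in H^1(\Gamma_\ep)$,
$$
|I^i_\ep(Y)|\leq C\,\rate\,\nor{DY}{L^2(\Gamma_\ep)}\,.
$$
\end{lemma}

\begin{proof}
For $\rho'<\rho$, the restriction $\mathcal K(\Gamma_{\rho'})\to\mathcal K(\Gamma_\rho)$ is injective. So the integer $\dim\mathcal K(\Gamma_\rho)$ cannot increase as $\rho$ decreases, and it is eventually constant. Fix $\rho$ in this range, small enough for Lemma \ref{l:cubes}. Then every $Z\in\mathcal K(\Gamma_\rho)$ extends to a conformal Killing field on $K^i_{r_0}\setminus K$.

We have $|\nabla\varphi_\ep|\leq C/\ep$, with support of volume $O(\ep^n)$. The Cauchy--Schwarz inequality and Lemma \ref{l:cubes} give
\begin{equation}\label{pre}
|I^i_\ep(Y)|\leq C\,\rate\big(\nor{DY}{L^2(\Gamma_\ep)}+\nor{Y}{L^2(\Gamma_\rho)}\big)\,.
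\end{equation}

Let $Z\in\mathcal K(\Gamma_\rho)$, extended as above. Since $\mu_i$ is TT, the field $\mu_i(Z,\cdot)$ is divergence free. Since $\varphi_\ep-\varphi_{\ep'}$ has compact support in $K^i_{r_0}\setminus K$, the number $I^i_\ep(Z)$ does not depend on $\ep$. By \eqref{pre} it tends to zero, so $I^i_\ep(Z)=0$.

We may therefore replace $Y$ by $Y-Z$ in \eqref{pre}, and conclude by \eqref{K2} on $\Gamma_\rho$.
\end{proof}

\begin{prop}\label{p:sigma}
We have $\nor{\sigma_\ep}{L^2(M)}\leq C\rate$. Moreover, $\nor{\sigma_\ep}{C^j(Q)}=O(\rate)$ for every compact $Q\subset M_i\setminus K$ and every $j$.
\end{prop}

\begin{proof}
Multiply \eqref{mom} by $X$ and integrate by parts. There is no contribution from infinity: if we use cut-off functions with gradient $O(1/\ell)$, the error is bounded by a tail of the integral of $C_\ep\,\omega^2/\ell^2$, which converges by \eqref{L2}. As $\gep=g_i$ on $\Gamma_\ep$, Lemma \ref{l:flux} yields
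$$
\nor{\sigma_\ep}{L^2}^2=\int_M\langle\dv\bar\mu_\ep,X\rangle=I^1_\ep(X)+I^2_\ep(X)\leq C\,\rate\,\nor{\sigma_\ep}{L^2}\,.
$$

Now let $B$ be a small ball with closure in $M_i\setminus K$. For small $\ep$ we have $\gep=g_i$ and $LX=0$ on $B$. By \eqref{K2}, there is $Z\in\mathcal K(B)$ with $\nor{X-Z}{H^1(B)}\leq C\rate$. Since $L(X-Z)=0$ and $\sigma_\ep=D(X-Z)$, interior elliptic estimates give the second claim.
\end{proof}

\section{The energy constraint}\label{s:energy}

For the pair $(\gep,\mu_\ep)$, equation \eqref{Lic} reads
\begin{equation}\label{H}
\mathcal H(u):=-a\Delta u+Vu+\kappa\,(u^{N-1}-u)-|\mu_\ep|^2u^{-N-1}=0\,.
\end{equation}
We set
$$
q=\mathcal H(1)=V-|\mu_\ep|^2\,,\qquad b=\omega/\ell^2 .
$$

\begin{lemma}\label{l:q}
We have $\int_M|q|\,\omega\leq C\rate$ and $|q|\leq C_\ep\,b$. Moreover, $\nor{q}{C^j(Q)}=O(\rate)$ for every compact $Q\subset M_i\setminus K$ and every $j$.
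\end{lemma}

\begin{proof}
Write
\begin{equation}\label{qsplit}
q=\big(V-|\bar\mu_\ep|^2\big)-2\langle\bar\mu_\ep,\sigma_\ep\rangle-|\sigma_\ep|^2 .
\end{equation}
The first term is supported in $\{|t|\leq2n\ep\}$. By Lemma \ref{l:neck}, it is $O(\ep^{-2})$ and this set has volume $O(\ep^n)$. Since $|\bar\mu_\ep|\leq C/\ell$, we obtain
$$
\int_M|q|\,\omega\leq C\big(\ep^{n-2}+\nor{\omega/\ell}{L^2}\nor{\sigma_\ep}{L^2}+\nor{\sigma_\ep}{L^2}^2\big)\leq C\,\rate
$$
from \eqref{L2} and Proposition \ref{p:sigma}. The other two claims follow from \eqref{qsplit}, using $|\sigma_\ep|\leq C_\ep\,\omega/\ell$ and Proposition \ref{p:sigma} respectively.
\end{proof}

\subsection{Analysis of a linear operator}

If $M_i$ is not compact, set $W_i=0$. If $M_i$ is compact, choose a nonzero function $W_i\geq0$ in $C^\infty_c(M_i\setminus K)$ such that
\begin{equation}\label{W}
W_i<|\mu_i|^2+(N-2)\,\kappa\qquad\text{on }\supp W_i\,.
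\end{equation}
This is possible because $\Pi_i\not\equiv0$, and it is the only use of that hypothesis. The function $W=W_1+W_2$ is defined on $M$. For small $\ep$, its support is disjoint from the neck. We consider the operator
$$
P=-a\Delta+W-V_-\,.
$$

\begin{lemma}\label{l:G}
There is a smooth function $G$ on $M$ with $0<G\leq C\omega$ and $PG\geq b/2$.
\end{lemma}

\begin{proof}
On $(M_i,g_i)$, solve $(-a\Delta+W_i)\psi_i=b$ with $|\psi_i|\leq C\omega$. In the compact case the operator is invertible because $0\leq W_i\not\equiv0$. In the other cases we use Proposition \ref{iso}. The equation excludes a nonpositive minimum, so $\psi_i>0$.

Let $\psi=\psi_i$ off the neck. On the neck, interpolate as in \eqref{gep}:
$$
\psi=\chi(s)\,\psi_1\big(\ep F(s),\cdot\big)+\big(1-\chi(s)\big)\,\psi_2\big(\ep F(s),\cdot\big)\,.
$$
In the variables of \eqref{model}, this function is uniformly bounded in $C^2$. So $|P\psi|\leq C\ep^{-2}$ on the neck, while $P\psi=b$ elsewhere.

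Let $\zeta(t)\geq0$ be a fixed cut-off function with compact support in $(-r_0,r_0)$, equal to $1$ for $|t|\leq r_0/2$. Set
$$
G=\psi+A\,\zeta w\,.
$$
By Lemma \ref{l:neck}, we can choose the constant $A>0$, independently of $\ep$, so that $PG\geq\ep^{-2}$ on the neck. For $\ep\leq|t|\leq r_0/2$ we have $P(\zeta w)\geq0$ by \eqref{superh}. For $r_0/2\leq|t|\leq r_0$ we have $P(\zeta w)=O(\ep^\beta)$. As $b=1$ on the tubes, $PG\geq b/2$ everywhere for small $\ep$. Finally $w\leq F(0)^{-\beta}$, so $G\leq C\omega$.
\end{proof}

\begin{prop}\label{p:v}
The equation $Pv=|q|$ has a $C^2$ solution on $M$ with $0\leq v\leq C_\ep\,\omega$, and $\sup_Qv=O(\rate)$ for every compact $Q\subset M_i\setminus K$.
\end{prop}

\begin{proof}
Let $\Omega_k$ be an exhaustion of $M$ by smooth compact domains, with $\Omega_k=M$ if $M$ is compact.

The operator $P$ satisfies the maximum principle on $\Omega_k$. Indeed, suppose that $P\phi\geq0$, that $\phi\geq0$ on $\partial\Omega_k$, and that $\lambda=\max(-\phi/G)>0$. Then $\phi+\lambda G$ has an interior minimum equal to zero. There $P(\phi+\lambda G)\leq0$, which contradicts $PG>0$.

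Since $V_-$ and $|q|$ are locally Lipschitz, the Fredholm alternative gives $v_k\in C^{2,\alpha}(\Omega_k)$ with $Pv_k=|q|$ and $v_k=0$ on $\partial\Omega_k$. We have $|q|\leq C_\ep PG$ by Lemmas \ref{l:q} and \ref{l:G}, so $0\leq v_k\leq C_\ep G$. In particular the outward normal derivative $\partial_\nu v_k$ is nonpositive, and Green's formula gives
$$
\frac12\int_{\Omega_k}v_k\,b\;\leq\int_{\Omega_k}v_k\,PG=\int_{\Omega_k}G\,|q|+a\int_{\partial\Omega_k}G\,\partial_\nu v_k\;\leq\;C\,\rate .
$$
By the Schauder estimates, a subsequence of $(v_k)$ converges in $C^2_{loc}$ to a solution $v$. It satisfies $0\leq v\leq C_\ep\,\omega$ and $\int_Mv\,b\leq C\rate$.

On a compact neighborhood $Q'$ of $Q$ in $M_i\setminus K$, the operator $P$ is independent of $\ep$ once $\ep$ is small. The local maximum principle \cite[Theorem 9.20]{GT} then gives
$$
\sup_Qv\leq C\big(\nor{v}{L^1(Q')}+\sup_{Q'}|q|\big)=O\big(\rate\big)\,.\qedhere
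$$
\end{proof}

\subsection{Barrier argument}

\begin{prop}\label{p:bar}
For small $\ep$ we have $\mathcal H(e^{-v})\leq0\leq\mathcal H(1+v)$ on $M$.
\end{prop}

\begin{proof}
We use the identity $-a\Delta v=|q|-Wv+V_-v$.

For $u=1+v$ we have $u^{N-1}-u\geq(N-2)v$ and $u^{-N-1}\leq1$. Hence
$$
\mathcal H(1+v)\geq|q|+q+\big(V_++(N-2)\kappa-W\big)\,v\,.
$$
This is nonnegative by \eqref{W}, because $V=|\mu_i|^2$ on $\supp W_i$.

For $u=e^{-v}$ we compute
\begin{align*}
e^{v}\,\mathcal H(e^{-v})&=a\Delta v-a|\nabla v|^2+q-\kappa\big(1-e^{-(N-2)v}\big)-|\mu_\ep|^2\big(e^{(N+2)v}-1\big)\\
&\leq\big(W-(N-2)\,\kappa\,e^{-(N-2)v}-|\mu_\ep|^2\big)\,v\,,
\end{align*}
where we used $1-e^{-x}\geq xe^{-x}$ and $e^{(N+2)v}-1\geq v$. The last expression is nonpositive outside $\supp W$. On the compact set $\supp W_i$, we have $v\to0$ and $\mu_\ep\to\mu_i$ uniformly, by Propositions \ref{p:v} and \ref{p:sigma}. Since the inequality \eqref{W} is strict, the expression is nonpositive there too for small $\ep$.
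\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The two barriers are positive and satisfy $e^{-v}\leq1\leq1+v$. The method of sub- and supersolutions gives a solution of \eqref{H} between them on each $\Omega_k$, with boundary value $1$ if there is a boundary. By interior estimates, a subsequence converges to a smooth solution $u$ on $M$ with
\begin{equation}\label{trap}
e^{-v}\leq u\leq1+v\,.
\end{equation}
Applying \eqref{recompose} to $(\gep,\mu_\ep,u)$, we obtain the $\tau$-CMC solution $(\tilde g_\ep,\tilde\Pi_\ep)$.

(2) By \eqref{trap}, the function $\xi=u-1$ satisfies $|\xi|\leq v$. It solves
\begin{equation}\label{xi}
-a\Delta\xi+\Theta\,\xi=-q\,,\qquad\Theta=V+\kappa\,\frac{u^{N-1}-u}{u-1}+|\mu_\ep|^2\,\frac{1-u^{-N-1}}{u-1}\,,
\end{equation}
where the quotients are smooth positive functions of $u>0$. On compact subsets of $M_i\setminus K$, the function $\xi$ is $O(\rate)$ by Proposition \ref{p:v}. There $q$ is $O(\rate)$, and $V$ and $\mu_\ep$ are bounded, in every $C^j$. Interior $L^p$ and Schauder estimates for \eqref{xi} give $\nor{\xi}{C^j(Q)}=O(\rate)$. For small $\ep$ we have on $Q$
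\begin{equation}\label{diff}
\tilde g_\ep-g_i=(u^{N-2}-1)\,g_i\,,\qquad\tilde\mu_\ep-\mu_i=(u^{-2}-1)\,\mu_i+u^{-2}\sigma_\ep\,.
\end{equation}
So (2) follows from Proposition \ref{p:sigma}.

(3) Fix $\ep$. We know that $\xi\to0$ at infinity, since $|\xi|\leq v$. Now let $\delta$ be any number in $(0,m-2)$ in the AE case, or in $(0,m)$ in the AH case, and let $\omega=\omega_\delta$. By Section \ref{s:exist} and \eqref{qsplit}, we have $\sigma_\ep\in C^\infty_{\omega/\ell}$ and $q\in C^\infty_{\omega/\ell^2}$.

On the ends, $0\leq\Theta\leq C_\ep\,\ell^{-2}$. In the AH case we also have $\liminf\Theta\geq(N-2)\kappa=am$ at infinity. Moreover
\begin{align*}
-\Delta\omega&=\big(\delta(m-2-\delta)+o(1)\big)\,\omega/\ell^2&&\text{(AE)}\,,\\
(-\Delta+m)\,\omega&=\big((\delta+1)(m-\delta)+o(1)\big)\,\omega&&\text{(AH)}\,.
\end{align*}
So $(-a\Delta+\Theta)\,\omega\geq c\,\omega/\ell^2$ near infinity. The maximum principle applied to \eqref{xi} gives $|\xi|\leq C_\ep\,\omega$. Interior estimates on balls of radius comparable to $\ell$ then give $\xi\in C^\infty_\omega$. The identities \eqref{diff} hold on the ends, and (3) follows.
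\end{proof}

\section{Localized gluing}

This step is the one of \cite{DM}, modelled on \cite[Theorem 8.15]{CD}, and we claim no simplification of it. It rests on the following deformation result, \cite[Theorem 5.9 and Corollary 5.11]{CD}; see also \cite[Theorem 2]{CS}.

\smallskip
\emph{Let $\Omega$ be a smooth relatively compact domain in a smooth vacuum data set $(g,\Pi)$, with no nontrivial KID on $\Omega$, and let $\Omega'\subset\Omega$ be compact. There is an integer $j$ with the following property. If a smooth pair $(g',\Pi')$ is close enough to $(g,\Pi)$ in $C^j(\overline\Omega)$ and solves \eqref{ECE} on $\Omega\setminus\Omega'$, then some smooth solution of \eqref{ECE} on $\overline\Omega$ agrees with $(g',\Pi')$ to infinite order along $\partial\Omega$.}

\begin{proof}[Proof of Theorem \ref{loc}]
On $\Omega=\Gamma^i(\ep_1,2\ep_1)$, take a fixed cut-off function $\eta$ which equals $1$ near the inner boundary and $0$ near the outer one. The pair $\eta\,(\tilde g_\ep,\tilde\Pi_\ep)+(1-\eta)(g_i,\Pi_i)$ solves \eqref{ECE} outside a fixed compact subset of $\Omega$. By Theorem \ref{main}(2), it tends to $(g_i,\Pi_i)$ in every $C^j(\overline\Omega)$. For small $\ep$ the result above provides a solution on $\overline\Omega$. It extends smoothly by $(\tilde g_\ep,\tilde\Pi_\ep)$ on the inner side and by $(g_i,\Pi_i)$ on the outer side.
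\end{proof}

\section{Constraints with a cosmological constant}

Suppose that the right side of the second equation in \eqref{ECE} is $2\Lambda$. Then \eqref{Lic} keeps its form, with
$$
\kappa=\frac{m-1}{m}\,\tau^2-2\Lambda\,.
$$
The proof of Theorem \ref{main} used only the following facts about $\kappa$. It is nonnegative, it vanishes in the AE case, it equals $m(m-1)$ in the AH case, and $|\mu_i|^2+\kappa\not\equiv0$ on compact summands. Under these conditions the theorem therefore holds with the same proof.

Taking $\Pi_i=0$, this covers scalar flat AE metrics, and compact or AH metrics of constant negative scalar curvature. The barrier argument does not cover $\kappa<0$.

\section{Concluding remarks}

1) The hypothesis $\Pi_i\not\equiv0$ cannot simply be removed. Two flat $3$-tori with $\Pi_i=0$ cannot be glued at a point with $\tau=0$, because $T^3\sharp\,T^3$ carries no metric of nonnegative scalar curvature \cite{SY}.

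2) We assumed control of all derivatives at infinity only for brevity. For items (1) and (2) of Theorem \ref{main}, the proof uses the bound $|\mu_i|\leq C/\ell$ and Proposition \ref{iso} between weighted $C^{2,\alpha}$ and $C^{0,\alpha}$ spaces. These items thus hold for smooth data with weighted $C^{2,\alpha}$ asymptotics in the AE case, or with a $C^{2,\alpha}$ compactification in the AH case.

3) The constructions of \cite{M2,DM} also describe the solution on the neck, which is modelled there on the Schwarzschild metric in the normal directions. That description is not part of the statement of the gluing theorem, and our argument does not provide it.

\begin{thebibliography}{99}

\bibitem{AC} L. Andersson and P. T. Chru\'sciel, \emph{Solutions of the constraint equations in general relativity satisfying ``hyperboloidal boundary conditions''}, Dissertationes Math. \textbf{355} (1996).

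\bibitem{BI} R. Bartnik and J. Isenberg, \emph{The constraint equations}, in: The Einstein equations and the large scale behavior of gravitational fields, Birkh\"auser, 2004, 1--38.

\bibitem{CO} D. Christodoulou and N. O'Murchadha, \emph{The boost problem in general relativity}, Comm. Math. Phys. \textbf{80} (1981).

\bibitem{CD} P. T. Chru\'sciel and E. Delay, \emph{On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications}, M\'em. Soc. Math. Fr. \textbf{94} (2003); arXiv:gr-qc/0301073.

\bibitem{CS} J. Corvino and R. Schoen, \emph{On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. \textbf{73} (2006); arXiv:gr-qc/0301071.

\bibitem{Da} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. Partial Differential Equations \textbf{25} (2006); arXiv:gr-qc/0505022.

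\bibitem{De} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012); arXiv:1003.0535.

\bibitem{DM} E. Delay and L. Mazzieri, \emph{Refined gluing for vacuum Einstein constraint equations}, arXiv:1003.4178.

\bibitem{Di} J. Dilts, \emph{The Einstein constraint equations on asymptotically Euclidean manifolds}, arXiv:1507.01913.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

\bibitem{Is} J. Isenberg, \emph{Constant mean curvature solutions of the Einstein constraint equations on closed manifolds}, Classical Quantum Gravity \textbf{12} (1995).

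\bibitem{IMaP} J. Isenberg, D. Maxwell and D. Pollack, \emph{A gluing construction for non-vacuum solutions of the Einstein constraint equations}, Adv. Theor. Math. Phys. \textbf{9} (2005); arXiv:gr-qc/0501083.

\bibitem{IMP} J. Isenberg, R. Mazzeo and D. Pollack, \emph{Gluing and wormholes for the Einstein constraint equations}, Comm. Math. Phys. \textbf{231} (2002); arXiv:gr-qc/0109045.

\bibitem{Ko} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{Lee} J. M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006); arXiv:math/0105046.

\bibitem{M1} L. Mazzieri, \emph{Generalized connected sum construction for constant scalar curvature metrics}, arXiv:math/0602471.

\bibitem{M2} L. Mazzieri, \emph{Generalized gluing for Einstein constraint equations}, Calc. Var. Partial Differential Equations \textbf{34} (2009).

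\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979).

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965).

\bibitem{Y} J. W. York, \emph{Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity}, J. Math. Phys. \textbf{14} (1973).

\end{thebibliography}

\end{document}
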